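\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Cx}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Op}{\mathrm{Op}_h^w}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{proof}{\par\medskip\noindent{\em Proof:}}{\hfill$\Box$\par}
\numberwithin{equation}{section}

\title{Semiclassical Gevrey operators and the mean value property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract}: We give a short proof of a theorem of Hitrik, Lascar, Sj\"ostrand, and Zerzeri on the uniform boundedness of semiclassical Gevrey operators on Bargmann spaces with perturbed weights. By the mean value property of entire functions, such an operator has a kernel which is the Fourier transform of the symbol times a Gaussian of fixed width, and the theorem then follows from Young's inequality. The argument applies to every Gevrey index $s\geq 1$ and needs only a H\"older condition on the perturbation of the weight.

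\tableofcontents

\section{Introduction and statement of results}
\label{sec_intro}

This note is devoted to an elementary proof of the main theorem of~\cite{HLSZ2}, which says that a Weyl operator with a Gevrey symbol remains uniformly bounded when the weight of the Bargmann space is slightly perturbed. We begin with the notation needed to state it.

\medskip
\noindent
For $s\geq 1$, we write $b\in {\cal G}^s_b(\R^m)$ if $b$ is smooth and there are constants $A,R>0$ with
\begin{equation}
\label{gevrey}
\abs{\partial^{\alpha} b(y)} \leq A R^{\abs{\alpha}} (\alpha!)^s,\quad y\in \R^m,\ \alpha\in \N^m.
\end{equation}
Fix a strictly plurisubharmonic quadratic form $\Phi_0$ on $\Cx^n$. Symbols are functions on
$$
\Lambda_{\Phi_0} = \left\{\left(x,\frac{2}{i}\frac{\partial \Phi_0}{\partial x}(x)\right);\ x\in \Cx^n\right\}.
$$
We use $x\in\Cx^n\simeq \R^{2n}$ as a coordinate on $\Lambda_{\Phi_0}$. This defines ${\cal G}^s_b(\Lambda_{\Phi_0})$ and allows us to write a symbol as $a(x)$. Given $0<h\leq 1$ and a continuous real function $\Phi$, we put
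$$
H_{\Phi}(\Cx^n) = \mathrm{Hol}(\Cx^n)\cap L^2(\Cx^n, e^{-2\Phi/h}L(dx)),
$$
where $L(dx)$ denotes Lebesgue measure. Let ${\cal D}$ be the space of entire functions $u$ such that $e^{-\Phi_0/h}u$ decays faster than any negative power of $\abs{x}$. The Weyl quantization of $a$ is defined on ${\cal D}$ by
\begin{equation}
\label{weyl}
\Op(a)u(x) = \frac{1}{(2\pi h)^n}\iint_{\Gamma(x)} e^{\frac{i}{h}(x-y)\cdot\theta}\, a\left(\frac{x+y}{2}\right)u(y)\,dy\wedge d\theta,
\end{equation}
where the dot product is bilinear and the contour $\Gamma(x)$ is given by $\theta = \frac{2}{i}\frac{\partial \Phi_0}{\partial x}\left(\frac{x+y}{2}\right)$, $y\in \Cx^n$. Hitrik, Lascar, Sj\"ostrand, and Zerzeri proved the following in~\cite[Theorem 1.2]{HLSZ2}.

\begin{theo}
\label{theo_old}
Suppose that $s\geq 2$ and $a\in {\cal G}^s_b(\Lambda_{\Phi_0})$. If $\Phi_1\in C^{1,1}(\Cx^n;\R)$ satisfies
\begin{equation}
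\label{lip}
\norm{\nabla^k(\Phi_1-\Phi_0)}_{L^{\infty}(\Cx^n)} \leq \frac{1}{C}h^{1-\frac{1}{s}},\quad k=0,1,
\end{equation}
with $C$ sufficiently large, then $\Op(a)$ has a bounded extension $H_{\Phi_1}(\Cx^n)\to H_{\Phi_1}(\Cx^n)$, of norm ${\cal O}(1)$ uniformly in $h$.
\end{theo}

\noindent
The proof in~\cite{HLSZ2} expands the symbol in coherent states of width $h^{1/2}$. With the help of magnetic translations, the Weyl composition formula, and the exact Egorov theorem, the operator is then written as an integral of rank one operators, in the spirit of~\cite{GrHe}. The resulting kernel has a Gevrey part and a Gaussian part, which are estimated separately, and the second one is responsible for the restriction $s\geq 2$. In the companion paper~\cite{HLSZ1}, the same authors reach the conclusion for all $s>1$, assuming (\ref{lip}) also for $k=2$. That proof uses almost holomorphic extensions and Stokes' formula, with different contours for $s\leq 2$ and $s>2$. These are the two proofs known to us. An application to resolvent estimates can be found in~\cite{Xi}.

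\medskip
\noindent
We shall prove the following statement, which contains both of these boundedness results.

\begin{theo}
\label{theo_new}
Suppose that $s\geq 1$ and $a\in {\cal G}^s_b(\Lambda_{\Phi_0})$. There exist $\varepsilon, M>0$, depending only on $\Phi_0$, $s$, and the constants in {\rm (\ref{gevrey})} for $a$, with the following property. If $0<h\leq 1$ and $\Phi_1=\Phi_0+f$, where $f:\Cx^n\to\R$ is bounded and
\begin{equation}
\label{holder}
\abs{f(x)-f(z)} \leq \varepsilon h^{1-\frac{1}{s}}\abs{x-z}^{\frac{1}{s}},\quad x,z\in\Cx^n,
\end{equation}
then $\Op(a)$ has a unique bounded extension $H_{\Phi_1}(\Cx^n)\to H_{\Phi_1}(\Cx^n)$, and its norm is at most $M$.
\end{theo}

\noindent
Theorem \ref{theo_old} follows with any $C\geq 2/\varepsilon$. Indeed, as observed in~\cite{HLSZ2}, the bounds (\ref{lip}) give
$$
\abs{f(x)-f(z)}\leq \frac{2}{C}h^{1-\frac{1}{s}}\min(1,\abs{x-z}) \leq \frac{2}{C}h^{1-\frac{1}{s}}\abs{x-z}^{\frac{1}{s}}.
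$$

\medskip
\noindent
The proof exploits the fact that an operator acting on holomorphic functions has many integral kernels. An entire function can be recovered by averaging against a Gaussian of any width for which the integral converges. We choose the width so that, once the weight is factored out, what remains is the Gaussian $e^{-\abs{w}^2}$, \emph{independent of $h$}. Inserting this average in (\ref{weyl}) gives a kernel which is essentially $h^{-2n}$ times the Fourier transform of the product of $a$ and this Gaussian, at a frequency of length $2\abs{x-z}/h$. The kernel therefore decays like $\exp(-c(\abs{x-z}/h)^{1/s})$, which is exactly what is needed to absorb (\ref{holder}), and $h$ disappears by scaling.

\medskip
\noindent
Each ingredient is classical. Gaussian reproducing formulas go back to~\cite{Ba}, and are used with a parameter different from that of the weight in~\cite{JPR}. They are also instances of the Fourier inversion formula in the complex domain, see~\cite{Sj82},~\cite{HiSj}. The identification of the coherent state matrix of a Weyl operator with a windowed Fourier transform of its symbol is in~\cite[Lemma 3.1]{Gr}, and is applied to Gevrey symbols in~\cite{CNR}. For kernel bounds on the Bargmann side, followed by Schur's lemma, see~\cite{Sj08},~\cite{HLSZ2},~\cite{HiJo}. In these kernel bounds the window comes from the coherent states, so that its semiclassical width is $h^{1/2}$. Our contribution is to use instead a window of width one, supplied by the mean value property. We have not seen this done elsewhere.

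\medskip
\noindent
Section \ref{sec_kernel} derives the formula for the kernel, and Section \ref{sec_decay} estimates it and proves Theorem \ref{theo_new}. Neither section relies on a result from the works just cited.

\section{Gaussian means and Weyl operators}
\label{sec_kernel}

Let us first reduce to the case $\Phi_0(x)=\abs{x}^2$. A complex linear change of the variables $x,y$, accompanied by the dual change of $\theta$, preserves (\ref{weyl}) and affects only the constants in (\ref{gevrey}) and (\ref{holder}). We may thus assume that $\Phi_0(x)=\abs{x}^2+\mathrm{Re}\,p(x)$, with $p$ a holomorphic quadratic form. Along $\Gamma(x)$, with its usual orientation, we then have
$$
i(x-y)\cdot\theta = (x-y)\cdot(\overline{x}+\overline{y})+p(x)-p(y),\qquad dy\wedge d\theta = 2^n L(dy).
$$
Conjugation by $e^{p/h}$ removes $p$ both from the operator and from the weights $\Phi_0$, $\Phi_1$. From now on, therefore, $\Phi_0(x)=\abs{x}^2$ and
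\begin{equation}
\label{weyl2}
\Op(a)u(x) = \frac{1}{(\pi h)^n}\int e^{(x-y)\cdot(\overline{x}+\overline{y})/h}\, a\left(\frac{x+y}{2}\right)u(y)\,L(dy).
\end{equation}
In terms of $U=e^{-\Phi_0/h}u$ and the real antisymmetric form $\omega(x,y)=2\,\mathrm{Im}\,(x\cdot\overline{y})$, this reads
\begin{equation}
\label{weyl3}
e^{-\Phi_0(x)/h}\,\Op(a)u(x) = \frac{1}{(\pi h)^n}\int e^{i\omega(x,y)/h}\, a\left(\frac{x+y}{2}\right)U(y)\,L(dy).
\end{equation}

\begin{prop}
\label{prop_kernel}
If $a$ is bounded and measurable and $u\in{\cal D}$, then
\begin{equation}
\label{rep}
e^{-\Phi_0(x)/h}\,\Op(a)u(x) = \int K(x,z)U(z)\,L(dz),
\end{equation}
where
\begin{equation}
\label{kernel}
K(x,z) = \frac{(1+h)^n}{(\pi h)^{2n}}\int e^{i\omega(x-z,y)/h}\, a\left(\frac{x+y}{2}\right)e^{-\abs{y-z}^2}\,L(dy).
\end{equation}
\end{prop}
\begin{proof}
For fixed $y$, the function
$$
F(w) = e^{-(\abs{y}^2+2\overline{y}\cdot w)/h}\,u(y+w) = e^{(\abs{w}^2+i\omega(y,w))/h}\,U(y+w)
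$$
is entire, so its mean over each sphere centered at the origin equals $F(0)=U(y)$. Since $U$ is bounded, we may integrate in polar coordinates to get
\begin{equation}
\label{mean}
U(y) = \left(\frac{\lambda}{\pi}\right)^n\int F(w)e^{-\lambda\abs{w}^2}\,L(dw),\quad \lambda>\frac{1}{h}.
\end{equation}
Take $\lambda = 1+1/h$ and put $z=y+w$. As $\omega(y,w)=\omega(y,z)$, we obtain
\begin{equation}
\label{mean2}
U(y) = \left(\frac{1+h}{\pi h}\right)^n\int e^{i\omega(y,z)/h}\,e^{-\abs{y-z}^2}\,U(z)\,L(dz).
\end{equation}
Now insert (\ref{mean2}) in (\ref{weyl3}). The double integral converges absolutely, since $U\in L^1$. Integrating first in $y$ and using $\omega(x,y)+\omega(y,z)=\omega(x-z,y)$, we get (\ref{rep}), (\ref{kernel}).
\end{proof}

\section{Fourier decay and weighted estimates}
\label{sec_decay}

The Gevrey regularity enters only through the following standard estimate, in which $h$ does not appear. Versions of it are given in~\cite{CNR} and~\cite[Section 4]{HLSZ2}, and we include a proof.

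\begin{lemma}
\label{lemma_decay}
If $s\geq 1$ and $b$ satisfies {\rm (\ref{gevrey})}, then
\begin{equation}
\label{decay}
\abs{\int_{\R^m} e^{iy\cdot\xi}\,b(y)\,e^{-\abs{y-z}^2}\,dy} \leq C_m A\exp\left(-c\abs{\xi}^{1/s}\right),\quad z,\xi\in\R^m,
\end{equation}
where $C_m$ depends only on $m$, and $c>0$ only on $m$, $s$, $R$.
\end{lemma}
\begin{proof}
Translating $b$, we may take $z=0$. Cauchy's inequality on a disc of radius one gives $|\partial_t^k e^{-t^2}|\leq k!\,e^{3-t^2/2}$ for real $t$. By the Leibniz formula and the inequality $(k!)^s(N-k)!\leq (N!)^s$, it follows that
$$
\abs{\partial_{y_j}^N\left(b(y)e^{-\abs{y}^2}\right)} \leq A(1+R)^N(N!)^s\,e^{3-\abs{y}^2/2},\quad N\geq 0.
$$
Let $I$ be the integral in (\ref{decay}). Choosing $j$ with $\abs{\xi_j}\geq\abs{\xi}/\sqrt{m}$ and integrating by parts $N$ times in $y_j$, we get
$$
\abs{\xi}^N\abs{I} \leq e^3(2\pi)^{m/2}A\,B^N(N!)^s,\qquad B=\sqrt{m}\,(1+R).
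$$
Put $c=(eB)^{-1/s}$ and let $N$ be the integer part of $c\abs{\xi}^{1/s}$, so that $BN^s\leq\abs{\xi}/e$. Since $N!\leq N^N$, we find $\abs{I}\leq e^3(2\pi)^{m/2}Ae^{-N}$, also when $N=0$. This proves (\ref{decay}), with $C_m=e^4(2\pi)^{m/2}$.
\end{proof}

\bigskip
\noindent
{\em Proof of Theorem {\rm \ref{theo_new}}:} The function $b(y)=a((x+y)/2)$ satisfies (\ref{gevrey}) with the same constants as $a$, for every $x$. The real linear form $y\mapsto\omega(x-z,y)/h$ on $\R^{2n}$ has norm $2\abs{x-z}/h$. Applying Lemma \ref{lemma_decay} to (\ref{kernel}), we therefore get
\begin{equation}
\label{kernel_bound}
\abs{K(x,z)} \leq \frac{C_{2n}A}{h^{2n}}\exp\left(-c\left(\frac{\abs{x-z}}{h}\right)^{1/s}\right).
\end{equation}
With $\varepsilon=c/2$, the assumption (\ref{holder}) gives
$$
e^{-f(x)/h}\leq e^{-f(z)/h}\exp\left(\frac{c}{2}\left(\frac{\abs{x-z}}{h}\right)^{1/s}\right).
$$
Multiplying (\ref{rep}) by $e^{-f(x)/h}$, we obtain for $u\in{\cal D}$ the pointwise estimate
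\begin{equation}
\label{pointwise}
e^{-\Phi_1/h}\abs{\Op(a)u} \leq C_{2n}A\;G_h*\left(e^{-\Phi_1/h}\abs{u}\right),
\end{equation}
where $G_h(x)=h^{-2n}G(x/h)$ and $G(x)=\exp(-\frac{c}{2}\abs{x}^{1/s})$. Since $\norm{G_h}_{L^1}=\norm{G}_{L^1}<\infty$, Young's inequality yields
\begin{equation}
\label{final}
\norm{e^{-\Phi_1/h}\,\Op(a)u}_{L^2}\leq M\norm{e^{-\Phi_1/h}u}_{L^2},\qquad M=C_{2n}A\norm{G}_{L^1}.
\end{equation}

\medskip
\noindent
It remains to recall why $\Op(a)u$ is entire and why ${\cal D}$ is dense. After the substitution $y=2X-x$, the integrand in (\ref{weyl2}) becomes $e^{4(x-X)\cdot\overline{X}/h}a(X)u(2X-x)$. This is holomorphic in $x$ and rapidly decreasing in $X$, locally uniformly in $x$, so the integral is entire. Next, ${\cal D}$ contains the holomorphic polynomials. These are dense in $H_{\Phi_0}(\Cx^n)$, because the monomials are orthogonal on each ball centered at the origin, so that Taylor series converge in norm. As $f$ is bounded, $H_{\Phi_1}(\Cx^n)$ is for each $h$ the same Hilbert space with an equivalent norm. The theorem now follows from (\ref{final}). \hfill$\Box$

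\bigskip
\noindent
{\it Remark}. The threshold $s=2$ in~\cite{HLSZ2} can be understood from (\ref{mean}). The customary choice $\lambda=2/h$ gives the orthogonal projection onto $H_{\Phi_0}(\Cx^n)$ and the window $e^{-\abs{y-z}^2/h}$. Already for $a=1$, the corresponding kernel has modulus $(2/\pi h)^ne^{-\abs{x-z}^2/h}$, and against a perturbation of slope $\varepsilon h^{1-1/s}$ it produces
$$
\left(\frac{2}{\pi h}\right)^n\int \exp\left(-\frac{\abs{w}^2}{h}+\varepsilon h^{-\frac{1}{s}}\,\mathrm{Re}\,w_1\right)L(dw) = 2^n\exp\left(\frac{\varepsilon^2}{4}h^{1-\frac{2}{s}}\right).
$$
This stays bounded as $h\to 0$ only if $s\geq 2$, and a factor of the same form occurs in the last step of the proof in~\cite{HLSZ2}. With $\lambda=1+1/h$, the kernel (\ref{kernel}) of the same operator has modulus $((1+h)/\pi h^2)^n e^{-\abs{x-z}^2/h^2}$. It is concentrated within distance $h$ of the diagonal, where $f/h$ varies by at most $\varepsilon$, for every $s\geq 1$.

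\end{document}
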